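\documentclass{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title[On layered $\R$-embeddability]{On layered $\R$-embeddability of almost
disjoint families and products of Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An almost disjoint family $\A$ determines a compact space $K(\A)$, the
one-point compactification of its $\Psi$-space. This space is bisequential
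when $\A$ is $\R$-embeddable. We study families made of uncountably many
$\R$-embeddable layers placed along a chain of sets. They provide, in {\sf ZFC},
two examples which were known under additional axioms, and so settle questions
of Gruenhage:
\begin{itemize}
\item a hereditarily $\alpha_3$ Fr\'echet almost disjoint family which is not
bisequential,
\item an $\alpha_3$ Fr\'echet almost disjoint family which is not hereditarily
$\alpha_3$.
\end{itemize}
As an application we obtain the following result on products:
\begin{itemize}
\item In {\sf ZFC} there is a separable compact space which is not $\alpha_3$,
although its product with every strongly Fr\'echet space is Fr\'echet.
\end{itemize}
This removes the continuum hypothesis from Nogura's negative solution of a
problem of Arhangel'skii.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an almost disjoint family of infinite subsets of a countable set
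$N$. In the space $\Psi(\A)=N\cup\A$ the points of $N$ are isolated, and the
basic neighbourhoods of $A\in\A$ are the sets $\{A\}\cup(A\setminus F)$ for
finite $F$. Let $K(\A)=\Psi(\A)\cup\{\infty\}$ be its one-point
compactification. These spaces are a standard testing ground for convergence
properties. For example, Simon \cite{simon} used them to find two compact
Fr\'echet spaces whose product is not Fr\'echet.

Recall that a space is \emph{Fr\'echet} if every point in the closure of a set
is the limit of a sequence from that set. We are concerned with the following
related properties. A space $X$ is
\begin{itemize}
\item \emph{strongly Fr\'echet} if, whenever $X_0\supseteq X_1\supseteq\dots$
and $x\in\overline{X_k}$ for all $k$, there are $x_k\in X_k$ converging to $x$,
\item \emph{productively Fr\'echet} if $X\times Y$ is Fr\'echet for every
strongly Fr\'echet $Y$ (\cite{jordan-mynard}),
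\item \emph{bisequential} if every ultrafilter converging to a point $x$
contains sets $U_0\supseteq U_1\supseteq\dots$ such that each neighbourhood of
$x$ includes some $U_k$ (\cite{michael}),
\item $\alpha_3$ if, given infinite sets $X_n$ ($n\in\omega$) each converging to
a point $x$, some countable set converging to $x$ has infinite intersection
with infinitely many $X_n$ (\cite{arh}).
\end{itemize}
We say that $\A$ has one of these properties if $K(\A)$ has it. We call $\A$
\emph{hereditarily $\alpha_3$} if all its infinite subfamilies are $\alpha_3$.
For almost disjoint families we have
$$\hbox{bisequential}\ \Rightarrow\
\hbox{hereditarily $\alpha_3$ and Fr\'echet}\ \Rightarrow\
\hbox{$\alpha_3$ and Fr\'echet}.$$

Gruenhage \cite{gruenhage} asked whether these implications can be reversed.
Earlier, Nyikos \cite{nyikos} had built Fr\'echet families which are not
bisequential from unbounded families of functions. Corral and Hru\v s\'ak
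\cite{corral-hrusak} gave consistent negative answers to Gruenhage's questions,
using hypotheses such as ${\rm non}(\mathcal M)=\cc$, $\mathfrak s\leq\bb$ and
$\diamondsuit(\bb)$. They left open whether {\sf ZFC} alone provides
counterexamples. To our knowledge this has remained open. Our main results show
that it does:
\begin{itemize}
\item There is a hereditarily $\alpha_3$ Fr\'echet almost disjoint family which
is not bisequential (Theorem \ref{main-tower}).
\item There is an $\alpha_3$ Fr\'echet almost disjoint family which ceases to be
$\alpha_3$ when countably many of its members are removed (Theorem
\ref{main-scale}).
\end{itemize}

The method comes from the work of Guzm\'an, Hru\v s\'ak and Koszmider
\cite{ghk} on $\R$-embeddability. A family is \emph{$\R$-embeddable} if there is
$g:N\rightarrow2^\omega$ under which its members converge to pairwise distinct
points (see \cite[Lemma 2]{ghk} for equivalent definitions). The idea which we
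take from \cite{ghk} is to treat these limits as labels which can be
prescribed. A recursion of length $\cc$ then runs in {\sf ZFC}, because at each
step fewer than $\cc$ labels are excluded (cf.\ \cite[Theorem 6]{ghk}). An
$\R$-embeddable family is bisequential (Remark \ref{embeddable}), so one map
$g$ is not enough for us. We use a separate map at each point of countable
cofinality of a long chain of sets. Any countably many convergent sequences can
be thinned out so that only one of these maps matters (Lemma
\ref{amalgamation}). On the other hand, the maps can be chosen so that each
requirement has $\cc$ possible labels under one of them.

Placing the members of an almost disjoint family along a chain goes back at
least to Balcar and Vojt\'a\v s \cite{balcar-vojtas}, and it is also the shape
of Nyikos's examples. Proposition \ref{refinement} is a version of the
refinement theorem of \cite{balcar-vojtas} in which all layers are
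$\R$-embeddable. We also use families independent modulo an ideal, as in
\cite{kunen}, and Shelah's club guessing \cite{shelah}.

The constructions have consequences for products. Arhangel'skii \cite{arh}
proved that the product of an $\alpha_3$ Fr\'echet space and a regular
countably compact Fr\'echet space is Fr\'echet. He asked whether this property
characterizes the $\alpha_3$ spaces among Fr\'echet spaces. Nogura
\cite{nogura} gave a counterexample under the continuum hypothesis, and we know
of no earlier one in {\sf ZFC}. We prove in {\sf ZFC} that:
\begin{itemize}
\item There is a separable compact productively Fr\'echet space which is not
$\alpha_3$. In particular, Arhangel'skii's question has a negative answer
(Theorem \ref{arh-answer}).
\item There is a separable compact productively Fr\'echet $\alpha_3$ space with
a countable subspace which is not bisequential (Theorem \ref{prod-not-bis}).
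\end{itemize}

In Section 2 we introduce layered families and prove the two lemmas on which
everything else rests. Section 3 contains the construction along a tower, and
Section 4 the construction along an unbounded family of functions. Section 5
deals with products.

Our set-theoretic notation follows \cite{jech}. For the cardinals $\bb$ and
$\mathfrak t$ see \cite{blass}; both are regular and
$\omega_1\leq\mathfrak t\leq\bb$. We write $X\subseteq^*Y$ if $X\setminus Y$ is
finite, and ``almost all'' means all but finitely many. A
\emph{pseudointersection} of sets $U_k$ is an infinite $X$ with
$X\subseteq^*U_k$ for all $k$. For $\sigma\in2^{<\omega}$ we put
$[\sigma]=\{r\in2^\omega\mid\sigma\subseteq r\}$. An infinite $X\subseteq N$
\emph{converges to $r$ under} $g:N\rightarrow2^\omega$ if
$X\subseteq^*g^{-1}[r\res k]$ for all $k$. We fix finite sets
$F_0\subseteq F_1\subseteq\dots$ whose union is $N$.

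\section{Preliminaries}

\subsection{Convergence in $K(\A)$}

Let $\I(\A)$ be the ideal generated by $\A$ and the finite subsets of $N$. Let
$\A^\perp$ be the family of infinite subsets of $N$ which are almost disjoint
from every member of $\A$. The following translations are well known.

\begin{lemma}\label{translation}
Let $\A$ be an almost disjoint family.
\begin{enumerate}
\item $\A$ is Fr\'echet if and only if every subset of $N$ outside $\I(\A)$
includes an element of $\A^\perp$.
\item $\A$ is $\alpha_3$ if and only if for all $X_n\in\A^\perp$
$(n\in\omega)$ there is $Y\in\A^\perp$ such that $Y\cap X_n$ is infinite for
infinitely many $n$.
\item Suppose that $\U$ is a free ultrafilter on $N$ disjoint from $\A$, and
that every decreasing sequence of elements of $\U$ has a pseudointersection in
$\A$. Then neither $K(\A)$ nor its subspace $N\cup\{\infty\}$ is bisequential.
\end{enumerate}
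\end{lemma}

\begin{proof}
All points other than $\infty$ have countable bases, so only $\infty$ matters.
A set $X\subseteq N$ has $\infty$ in its closure exactly when
$X\notin\I(\A)$. An infinite $X\subseteq N$ converges to $\infty$ exactly when
$X\in\A^\perp$. Every countably infinite subset of $\A$ converges to $\infty$.
These facts give (1) and (2). In (3) the ultrafilter $\U$ converges to
$\infty$. If $A\in\A$ is a pseudointersection of sets $U_k\in\U$, then the
neighbourhood $K(\A)\setminus(A\cup\{A\})$ of $\infty$ includes no $U_k$.
\end{proof}

\begin{remark}\label{embeddable}
An $\R$-embeddable family is bisequential. Indeed, let $g$ be an embedding, and
extend it to $\A$ by sending each member to its limit. Given a free ultrafilter
converging to $\infty$, let $r$ be the limit of its image under $g$. Remove
from $g^{-1}[r\res k]$ the set $F_k$, and also $A\cup\{A\}$ if some $A\in\A$ has
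limit $r$. The resulting sets are as required.
\end{remark}

\subsection{Layered $\R$-embeddability}

By a \emph{chain} we mean a sequence $(T_\xi)_{\xi<\kappa}$ of subsets of $N$
such that $\kappa$ is regular, $\omega_1\leq\kappa\leq\bb$, and
$T_\zeta\subseteq^*T_\xi$ for $\zeta<\xi$. We put
$$S=\{\xi<\kappa\mid{\rm cf}(\xi)=\omega\}.$$
An infinite set $X$ \emph{sits at} $\xi$ if $X\subseteq^*T_\xi$ and
$X\cap T_\zeta$ is finite for all $\zeta<\xi$. Sets which sit at different
ordinals are almost disjoint. In the rest of this section we fix a chain and
maps $g_\xi:N\rightarrow2^\omega$ for $\xi\in S$.

\begin{definition}
A family $\B$ of infinite subsets of $N$ is \emph{layered} if there is an
injection $B\mapsto(\xi(B),r(B))$ from $\B$ into $S\times2^\omega$ such that
each $B$ sits at $\xi(B)$ and converges to $r(B)$ under $g_{\xi(B)}$.
\end{definition}

A layered family is almost disjoint, and its subfamilies are layered. Each
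layer $\{B\in\B\mid\xi(B)=\xi\}$ is $\R$-embeddable.

\begin{lemma}\label{amalgamation}
Let $\B$ be layered. Suppose that each of the sets $X_n$ $(n\in\omega)$ has
infinite intersection with some element of the chain. Then there is
$Y\subseteq\bigcup_nX_n$ such that
\begin{enumerate}
\item $Y\subseteq T_\xi$ for some $\xi<\kappa$,
\item $Y\cap X_n$ is infinite for infinitely many $n$,
\item if $B\in\B$ is almost disjoint from every $X_n$, then it is almost
disjoint from $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\B'$ consist of the members of $\B$ which are almost disjoint from every
$X_n$. We are free to pass to a subsequence and to replace the sets $X_n$ by
infinite subsets. Let $\xi_n$ be least such that $X_n\cap T_{\xi_n}$ is
infinite. We may assume that $X_n$ sits at $\xi_n$, and that $(\xi_n)$ is
constant or strictly increasing. Put $\xi=\sup_n\xi_n<\kappa$. Then
$X_n\subseteq^*T_\xi$ for all $n$.

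If $\zeta<\xi$, then $\xi_n>\zeta$ for almost all $n$, and $X_n\cap T_\zeta$ is
finite for these $n$. As $|\xi|<\bb$, there is $h\in\omega^\omega$ such that for
every $\zeta<\xi$
$$X_n\cap T_\zeta\subseteq F_{h(n)}\quad\hbox{for almost all }n.\leqno(*)$$

If $\xi\notin S$, put $Y_n=(X_n\cap T_\xi)\setminus F_{h(n)}$. If $\xi\in S$,
use the compactness of $2^\omega$, before choosing $h$, to arrange that each
$X_n$ converges under $g_\xi$ to a point $r_n$ and that $(r_n)$ converges to a
point $r$. The set $L=\{r_n\mid n\in\omega\}\cup\{r\}$ is compact and
countable. So only countably many $B\in\B'$ satisfy $\xi(B)=\xi$ and
$r(B)\in L$. List them as $B_0,B_1,\dots$, padding the list with empty sets if
necessary, and put
$$Y_n=\big(X_n\cap T_\xi\cap g_\xi^{-1}[r_n\res n]\big)\setminus
\big(F_{h(n)}\cup B_0\cup\dots\cup B_n\big).$$
In both cases $Y_n$ is a cofinite subset of $X_n$. Hence $Y=\bigcup_nY_n$
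satisfies (1) and (2).

Fix $B\in\B'$. It has finite intersection with each $Y_n$. To prove (3) it is
therefore enough to find a set which almost includes $B$ and is disjoint from
almost all $Y_n$.
\begin{itemize}
\item If $\xi(B)>\xi$, take $N\setminus T_\xi$.
\item If $\xi(B)<\xi$, take $T_{\xi(B)}$ and use $(*)$.
\item If $\xi(B)=\xi$ and $r(B)\in L$, take $B$, which is on the list.
\item If $\xi(B)=\xi$ and $r(B)\notin L$, choose $k$ such that $[r(B)\res k]$
misses $L$. Then $g_\xi^{-1}[r(B)\res k]$ is disjoint from $Y_n$ for $n\geq k$.
\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{frechet}
Suppose that $\A$ is almost disjoint, $\B\subseteq\A$ is layered and
$\A\setminus\B$ is countable. Then $\A$ is Fr\'echet.
\end{corollary}

\begin{proof}
Let $X\subseteq N$ be outside $\I(\A)$. Suppose first that only countably many
members $A_0,A_1,\dots$ of $\A$ have infinite intersection with $X$. The sets
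$X\setminus(A_0\cup\dots\cup A_k)$ are infinite, and they have a
pseudointersection included in $X$. It belongs to $\A^\perp$.

Otherwise there are distinct $B_n\in\B$ such that the sets $X_n=X\cap B_n$ are
infinite. Lemma \ref{amalgamation} gives $Y\subseteq X$. By (2) of that lemma
$Y\notin\I(\A)$, and by (3) the first case applies to $Y$.
\end{proof}

We now turn to the construction of layered families. For a decreasing sequence
$\vec U=(U_k)_{k\in\omega}$ of subsets of $N$ and $\xi\in S$, let
$L_\xi(\vec U)$ be the set of all $r\in2^\omega$ such that
$$U_k\cap(T_\xi\setminus T_\zeta)\cap g_\xi^{-1}[r\res k]\quad
\hbox{is infinite for all $k\in\omega$ and $\zeta<\xi$}.$$
This is a closed subset of $2^\omega$. If $\vec U$ is constantly equal to $X$,
we write $L_\xi(X)$.

\begin{lemma}\label{selection}
Let $\mathcal X$ be a set of decreasing sequences of subsets of $N$. Suppose
that for each $\vec U\in\mathcal X$ there is $\xi\in S$ such that
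$L_\xi(\vec U)$ is uncountable. Then there is a layered family which contains a
pseudointersection of every $\vec U\in\mathcal X$.
\end{lemma}

\begin{proof}
Enumerate $\mathcal X$ in order type at most $\cc$. At the step for $\vec U$
choose $\xi$ as in the hypothesis. The closed set $L_\xi(\vec U)$ has
cardinality $\cc$, so it contains a point $r$ not used at any earlier step. Let
$(\zeta_k)$ be increasing and cofinal in $\xi$. The sets
$$\big(U_k\cap T_\xi\cap g_\xi^{-1}[r\res k]\big)\setminus
(T_{\zeta_0}\cup\dots\cup T_{\zeta_k})$$
are infinite and decreasing. Let $B$ be a pseudointersection of them. It is a
pseudointersection of $\vec U$ which sits at $\xi$ and converges to $r$ under
$g_\xi$. The sets $B$ chosen in this way form the required family.
\end{proof}

Call $X\subseteq N$ \emph{cofinal} if for every $\zeta<\kappa$ there is
$\zeta'<\kappa$ such that $X\cap(T_{\zeta'}\setminus T_\zeta)$ is infinite.
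Taking the limit ordinals closed under $\zeta\mapsto\zeta'$ we get:

\begin{lemma}\label{club}
For every cofinal $X$ there is a club $D_X\subseteq\kappa$ of limit ordinals
such that $X\cap(T_\xi\setminus T_\zeta)$ is infinite whenever $\xi\in D_X$ and
$\zeta<\xi$.
\end{lemma}

\section{A hereditarily $\alpha_3$ family which is not bisequential in ZFC}

If the splitting number is large, then no small collection of maps into
$2^\omega$ can split every infinite set. However, to apply Lemma
\ref{translation} (3) we need to handle the elements of only one ultrafilter,
and we may choose it. For a suitable ultrafilter $\omega_1$ maps suffice.

\begin{theorem}\label{main-tower}
There is a layered family $\B$ which is hereditarily $\alpha_3$ and Fr\'echet,
and such that neither $K(\B)$ nor $N\cup\{\infty\}$ is bisequential.
\end{theorem}

\begin{proof}
Let $\kappa=\mathfrak t$. Taking complements in a tower, we get a
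$\subseteq^*$-increasing sequence $(T'_\xi)_{\xi<\kappa}$ of coinfinite subsets
of $\omega$ such that every infinite subset of $\omega$ has infinite
intersection with some $T'_\xi$. Put
$$N=\{(n,w)\mid n\in\omega,\ w:{}^n2\rightarrow2\},\qquad
T_\xi=\{(n,w)\in N\mid n\in T'_\xi\},$$
where ${}^n2$ is the set of binary sequences of length $n$. The projection of
$N$ onto $\omega$ is finite-to-one. So $(T_\xi)_{\xi<\kappa}$ is a chain, and
$$\hbox{every infinite subset of $N$ has infinite intersection with some
$T_\xi$.}\leqno(**)$$
Let $\I$ be the ideal of sets almost included in some $T_\xi$. By $(**)$, every
set outside $\I$ is cofinal.

Choose distinct $t_{i,k}\in2^\omega$ for $i<\omega_1$ and $k\in\omega$. Define
$G_i:N\rightarrow2^\omega$ by
$$G_i(n,w)(k)=w(t_{i,k}\res n).$$
A \emph{cell} is a set of the form $\bigcap_{i\in a}G_i^{-1}[\sigma_i]$, where
$a\subseteq\omega_1$ is finite and $\sigma_i\in2^{<\omega}$. We say that it
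\emph{uses} the elements of $a$. Finitely many of the points $t_{i,k}$ have
distinct restrictions to every large $n$. So the projection of a cell to
$\omega$ is cofinite, and no cell belongs to $\I$. By Zorn's lemma there is an
ideal $\J\supseteq\I$ which is maximal among ideals containing no cell. It is
proper, because $N$ is a cell.

Suppose that $X\notin\J$. By maximality there is a cell $C$ with
$C\setminus X\in\J$. If $C$ does not use $i$, then $C\cap G_i^{-1}[\sigma]$ is a
cell for every $\sigma$, and so $X\cap G_i^{-1}[\sigma]\notin\J$. We have shown
that for all but finitely many $i<\omega_1$
$$X\cap G_i^{-1}[\sigma]\ \hbox{ is cofinal for every }\sigma\in2^{<\omega}.
\leqno(***)$$

Partition $S$ into stationary sets $S_i$ for $i<\omega_1$
(\cite[Theorem 8.10]{jech}), and put $g_\xi=G_i$ for $\xi\in S_i$. Let $\U$ be
an ultrafilter on $N$ disjoint from $\J$. It is free. Consider a decreasing
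sequence $\vec U$ of elements of $\U$. There is $i<\omega_1$ for which $(***)$
holds with $X=U_k$ for all $k$. Choose $\xi\in S_i$ which belongs to the
countably many clubs given by Lemma \ref{club} for the sets
$U_k\cap G_i^{-1}[\sigma]$. Then $L_\xi(\vec U)=2^\omega$.

By Lemma \ref{selection} there is a layered family $\B$ containing a
pseudointersection of every decreasing sequence of elements of $\U$. As
$\B\subseteq\I$, it is disjoint from $\U$. So Lemma \ref{translation} (3)
applies.

Finally, let $\B'\subseteq\B$ be infinite. It is layered, and hence Fr\'echet by
Corollary \ref{frechet}. By $(**)$, Lemma \ref{amalgamation} applies to $\B'$ and
any sequence of elements of $(\B')^\perp$. So $\B'$ is $\alpha_3$ by Lemma
\ref{translation} (2).
\end{proof}

\section{An $\alpha_3$ family which is not hereditarily $\alpha_3$ in ZFC}

In this section $N=\omega\times\omega$, and $C_n=\{n\}\times\omega$ are the
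\emph{columns}. A set is \emph{wide} if it has infinite intersection with
infinitely many columns. To destroy $\alpha_3$ we have to handle all wide sets,
so the device of Section 3 is no longer available.

Let $\kappa=\bb$. Fix an unbounded sequence $(f_\xi)_{\xi<\bb}$ of strictly
increasing functions in $\omega^\omega$ which is increasing with respect to
eventual domination. It has the following standard property.

\begin{lemma}\label{unbounded}
Let $a\subseteq\omega$ be infinite and $h:a\rightarrow\omega$. For all
sufficiently large $\xi<\bb$ there are infinitely many $n\in a$ with
$h(n)\leq f_\xi(n)$.
\end{lemma}

\begin{proof}
Otherwise, for cofinally many $\xi$ we have $f_\xi(n)<h(n)$ for almost all
$n\in a$. These $f_\xi$, and hence all $f_\xi$, are eventually dominated by
$n\mapsto h(\min(a\setminus n))$.
\end{proof}

We use the chain
$$T_\xi=\{(n,m)\mid m\leq f_\xi(n)\}.$$
Each $T_\xi$ is almost disjoint from every column. By Lemma \ref{unbounded}, a
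set which meets infinitely many columns has infinite intersection with some
$T_\xi$. If $X$ is wide, then so is each $X\setminus T_\zeta$. Thus wide sets are
cofinal.

We will use Shelah's club guessing theorem (\cite[III.2]{shelah}, see also
\cite[Theorem 2.17]{abraham-magidor}): \emph{if $\kappa\geq\omega_2$ is regular,
then there are strictly increasing sequences $(c_\xi(n))_{n\in\omega}$ cofinal in
$\xi$, for $\xi\in S$, such that every club of $\kappa$ contains all terms of
one of them.} We also use the fact that, given countably many pairwise almost
disjoint sets and a point of $2^\omega$ for each of them, there is a function
which takes the given value at almost all elements of each set.

\begin{proposition}\label{refinement}
There are maps $g_\xi$ $(\xi\in S)$ and a layered family $\B$ such that every
wide set almost includes a member of $\B$.
\end{proposition}

\begin{proof}
By Lemma \ref{selection} it is enough to choose the maps so that for every
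cofinal $X$ some $L_\xi(X)$ is uncountable.

\smallskip
\noindent\emph{Case 1: $\bb\geq\omega_2$.} Fix a club guessing sequence as above,
and an enumeration $(q_n)$ of a countable dense subset of $2^\omega$. For each
$\xi\in S$ the sets
$$R_{\xi,n}=T_{c_\xi(n+1)}\setminus T_{c_\xi(n)}\qquad(n\in\omega)$$
are pairwise almost disjoint. Let $g_\xi$ take the value $q_n$ at almost all
elements of $R_{\xi,n}$.

Given a cofinal $X$, choose $\xi\in S$ such that $c_\xi(n)\in D_X$ for all $n$.
Then every $X\cap R_{\xi,n}$ is infinite. Let $r\in2^\omega$, $k\in\omega$ and
$\zeta<\xi$. There is $n$ with $c_\xi(n)\geq\zeta$ and $q_n\in[r\res k]$. For this
$n$ we have
$$X\cap R_{\xi,n}\subseteq^*(T_\xi\setminus T_\zeta)\cap g_\xi^{-1}[r\res k].$$
Hence $L_\xi(X)=2^\omega$.

\smallskip
\noindent\emph{Case 2: $\bb=\omega_1$.} Now $S$ is the set of nonzero countable
limit ordinals. Choose distinct $p_\alpha\in2^\omega$ for $\alpha\in S$. For
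$\alpha\in S$ fix an increasing cofinal sequence $(\alpha_k)$ in $\alpha$, and
put
$$V^\alpha_k=T_\alpha\setminus(T_{\alpha_0}\cup\dots\cup T_{\alpha_k}\cup F_k),
\qquad
W_{\alpha,\xi}=\bigcup_{k\in\omega}\big(V^\alpha_k\cap F_{f_\xi(k)}\big)
\quad(\xi<\omega_1).$$
The sets $V^\alpha_k$ decrease, so $W_{\alpha,\xi}\subseteq^*V^\alpha_k$ for every
$k$. Thus $W_{\alpha,\xi}$ is finite or sits at $\alpha$. For a fixed $\xi\in S$
the countably many sets $W_{\alpha,\xi}$ with $\alpha\in S\cap\xi$ are therefore
pairwise almost disjoint. Let $g_\xi$ take the value $p_\alpha$ at almost all
elements of $W_{\alpha,\xi}$, for each such $\alpha$.

Let $X$ be cofinal and put $H=D_X\cap S$. If $\alpha\in H$, then every
$X\cap V^\alpha_k$ is infinite. Apply Lemma \ref{unbounded} to
$$h(k)=\min\{m\mid X\cap V^\alpha_k\cap F_m\neq\emptyset\}.$$
We get $\varphi(\alpha)<\omega_1$ such that, for every $\xi\geq\varphi(\alpha)$,
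the set $X\cap W_{\alpha,\xi}$ meets $V^\alpha_k$ for infinitely many $k$. As
$V^\alpha_k\cap F_k=\emptyset$, this means that $X\cap W_{\alpha,\xi}$ is infinite.

Let $P$ be the set of condensation points of $\{p_\alpha\mid\alpha\in H\}$. It is
uncountable. If $[\sigma]$ meets $P$ and $\zeta<\omega_1$, choose
$\psi(\sigma,\zeta)\in H$ above $\zeta$ with $p_{\psi(\sigma,\zeta)}\in[\sigma]$.
Let $\xi\in S$ be closed under $\varphi$ and all the functions
$\psi(\sigma,\cdot)$. Given $r\in P$, $k\in\omega$ and $\zeta<\xi$, put
$\alpha=\psi(r\res k,\zeta)$. Then $\zeta<\alpha<\xi$ and $\varphi(\alpha)<\xi$. So
$X\cap W_{\alpha,\xi}$ is infinite and
$$X\cap W_{\alpha,\xi}\subseteq^*(T_\xi\setminus T_\zeta)\cap g_\xi^{-1}[r\res k].$$
Hence $P\subseteq L_\xi(X)$.
\end{proof}

\begin{theorem}\label{main-scale}
There is a layered family $\B$ on $\omega\times\omega$ such that
\begin{enumerate}
\item $\A=\B\cup\{C_n\mid n\in\omega\}$ is almost disjoint, $\alpha_3$ and
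Fr\'echet,
\item $\B$ is not $\alpha_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\B$ from Proposition \ref{refinement}. Its members are almost included in
elements of the chain, so every column belongs to $\B^\perp$. No wide set
belongs to $\B^\perp$. This gives (2) by Lemma \ref{translation} (2).

The family $\A$ is almost disjoint, and it is Fr\'echet by Corollary
\ref{frechet}. Let $X_n\in\A^\perp$ for $n\in\omega$. Each $X_n$ meets infinitely
many columns, and so has infinite intersection with some $T_\xi$. Let $Y$ be
given by Lemma \ref{amalgamation}. By (3) of that lemma $Y\in\B^\perp$, and by
(1) it is almost disjoint from all columns. So $Y\in\A^\perp$, and $Y\cap X_n$ is
infinite for infinitely many $n$.
\end{proof}

\section{An application: products of Fr\'echet spaces}

Layered families behave well in products whether or not they are $\alpha_3$.
The reason is that Lemma \ref{amalgamation} always applies to infinite subsets
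of their members.

\begin{proposition}\label{productive}
Suppose that $\A$ is almost disjoint, $\B\subseteq\A$ is layered and
$\A\setminus\B$ is countable. Then $K(\A)$ is productively Fr\'echet.
\end{proposition}

\begin{proof}
Let $M$ be a strongly Fr\'echet space, let $E\subseteq K(\A)\times M$ and let
$(x,y)\in\overline E$. For $z\in K(\A)$ and $Z\subseteq K(\A)$ put
$$E_z=\{y'\in M\mid(z,y')\in E\},\qquad E[Z]=\bigcup_{z\in Z}E_z.$$
Call $Z$ \emph{heavy} if $y\in\overline{E[Z]}$. Every neighbourhood of $x$ is
heavy. If $x\neq\infty$, then $x$ has a decreasing countable base $(O_k)$. Points
$y_k\in E[O_k]$ converging to $y$ then give a sequence in $E$ converging to
$(x,y)$. So let $x=\infty$. We may assume that $E$ is included in one of
$\{\infty\}\times M$, $\A\times M$ and $N\times M$. The first case is clear.

Suppose that $E\subseteq\A\times M$. It is enough to find $(A_k,y_k)\in E$ such
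that $y_k\rightarrow y$ and no member of $\A$ occurs infinitely often among the
$A_k$. Let $\mathcal H$ be the set of $A\in\A$ for which $\{A\}$ is heavy. If
$\mathcal H$ contains distinct elements $H_0,H_1,\dots$, choose
$y_k\in E[\{H_m\mid m\geq k\}]$ converging to $y$, and $A_k=H_m$ for a
corresponding $m\geq k$. If $\mathcal H$ is finite, then $\A\setminus\mathcal H$
is heavy. Choose $(A_k,y_k)\in E$ with $A_k\notin\mathcal H$ and
$y_k\rightarrow y$. A member occurring infinitely often would belong to
$\mathcal H$.

Suppose finally that $E\subseteq N\times M$. Then $N\setminus Q$ is heavy for
every $Q\in\I(\A)$. Call an infinite $Z\subseteq N$ \emph{good} if there are
$y_z\in E_z$, for $z\in Z$, such that each neighbourhood of $y$ contains $y_z$ for
almost all $z\in Z$. Infinite subsets of good sets are good, and any set which
includes a good set is heavy. Since $M$ is strongly Fr\'echet, we have:
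\begin{itemize}
\item[$(\dagger)$] Every decreasing sequence $(Z_k)$ of heavy subsets of $N$ with
empty intersection has a good pseudointersection.
\end{itemize}
Indeed, choose $(z_k,y_k)\in E$ with $z_k\in Z_k$ and $y_k\rightarrow y$, and pass
to a subsequence on which the $z_k$ are distinct.

It is enough to find a good set in $\A^\perp$. Assume that there is none. Let
$(Q_k)$ be an increasing sequence in $\I(\A)$ such that $F_k\subseteq Q_k$ and
every member of $\A\setminus\B$ is included in some $Q_k$.

We recursively choose distinct $B_n\in\B$ and good sets $X_n\subseteq B_n$. At
step $n$ apply $(\dagger)$ to the sets
$N\setminus(Q_k\cup\bigcup_{j<n}B_j)$ for $k\in\omega$. By our assumption, the
resulting good set has infinite intersection with some member of $\A$. That
member lies in $\B$ and differs from the earlier $B_j$. Call it $B_n$, and let
$X_n$ be the intersection.

Apply Lemma \ref{amalgamation} to the sets $X_n$. We get a set $Y$ which has
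infinite intersection with infinitely many $X_n$ and is almost disjoint from
every member of $\B\setminus\{B_n\mid n\in\omega\}$. Each of the sets
$$Y\setminus(Q_k\cup B_0\cup\dots\cup B_k)\qquad(k\in\omega)$$
is obtained from $Y$ by removing an element of $\I(\A)$. So it includes an
infinite subset of some $X_n$, and it is heavy. By $(\dagger)$ these sets have a
good pseudointersection. It belongs to $\A^\perp$, a contradiction.
\end{proof}

Combining this with the two constructions we obtain:

\begin{theorem}\label{arh-answer}
In {\sf ZFC} there is a separable compact productively Fr\'echet space $K$ which
is not $\alpha_3$. In particular, $K\times M$ is Fr\'echet for every regular
countably compact Fr\'echet space $M$.
\end{theorem}

\begin{proof}
Let $K=K(\B)$ for the family $\B$ of Theorem \ref{main-scale}, and apply
Proposition \ref{productive}. The last assertion follows from the well-known
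fact that regular countably compact Fr\'echet spaces are strongly Fr\'echet (see
\cite{gruenhage}).
\end{proof}

\begin{theorem}\label{prod-not-bis}
In {\sf ZFC} there is a separable compact productively Fr\'echet $\alpha_3$ space
with a countable subspace which is not bisequential.
\end{theorem}

\begin{proof}
Take $K(\B)$ for the family $\B$ of Theorem \ref{main-tower}, and apply
Proposition \ref{productive}.
\end{proof}

Both $\alpha_3$ and productive Fr\'echetness pass to subspaces, and the failures
of $\alpha_3$ and of bisequentiality above are witnessed in $N\cup\{\infty\}$. So
Theorems \ref{arh-answer} and \ref{prod-not-bis} also provide countable regular
examples with a single nonisolated point.

\end{document}
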